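# Adaptive double-null evolution of spherical black holes with a polynomial-time guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

Long double-null simulations of a spherical black hole lose resolution exponentially fast at the event and inner horizons. The maximal-$\sigma$ gauge of Eilon and Ori avoids this in practice, but its justification rests on the exact Reissner–Nordström solution and on numerical tests. We treat the nonlinear problem for data of any size, allowing the scalar field to be charged and massive. We prove that, after an adaptive rescaling of $u$, derivatives of every order are bounded by polynomials in the final advanced time $V$ and in $1/b$, where $b$ is the smallest radius reached. For a neutral massless field we find the shortest gauge that resolves the area radius. It is normalized on the curve $r=|Q|$, and its length obeys a sharp bound linear in Eddington time. Finally, for piecewise polynomial data, we give an algorithm that computes the solution to $N$ bits in time polynomial in $V$, $1/b$, $N$ and the size of the data. Its domain crosses both horizons and includes the mass-inflation region.

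## 1 Introduction

Double-null coordinates are a standard tool for evolving spherical black holes (BHs). Their weakness appears in long runs. Neighboring outgoing rays near the event horizon separate like $e^{\kappa_+v_e}$, where $\kappa_+$ is the surface gravity and $v_e$ is the advanced Eddington time. A grid that is uniform on the initial ingoing ray therefore needs exponentially many rays.

Burko and Ori [2] dealt with this by inserting rays during the run. Eilon and Ori [1] instead adapted the coordinate $u$ so that the metric function $\sigma$ has maximum zero on each outgoing ray. This *maximal-$\sigma$ gauge* also resolves the inner horizon. They derived a bound on $r_u$ in the exact Reissner–Nordström (RN) spacetime and checked the nonlinear case numerically. Variants appear in [3,4]. For charged scalar fields, Gundlach and Martel [5] have developed formulations that cross the event horizon, and Gelles and Pretorius [6] take steps inversely proportional to $e^\sigma$ on the last ingoing ray.

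The evidence for all these methods is empirical convergence. To our knowledge, none has been proved to avoid exponential cost in a nonlinear spacetime. Resolving $r$ would not by itself settle the question, since the blue-shift and mass inflation might create exponentially short scales in the other fields.

We show that this does not happen, and we turn the estimates into an algorithm with a proved error and cost. No smallness, decay or closeness to RN is needed. The estimates and the algorithm also apply to extremal and superextremal data.

Several of our tools have a history. The monotonicity properties of Sec. 2.3 and the use of $L^1$ norms along null rays are familiar from Christodoulou [7] and Dafermos [8]. Kommemi [9] proved a large-data extension principle for the charged system. The arguments in [8,9] iterate an estimate over small rectangles, and we replace that iteration by a global inequality with polynomial constants. Raising the order of a Taylor method with the integration time is the device used for ordinary differential equations by Bournez, Graça and Pouly [10,11].

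Section 2 sets up the problem, and Sec. 3 bounds the first derivatives. The shortest gauge is constructed in Sec. 4. Section 5 treats higher derivatives, Sec. 6 gives the algorithm, and Sec. 7 discusses the scope of the results.

## 2 The physical system and field equations

### 2.1 Field equations

The metric is $ds^2=-e^{\sigma}du\,dv+r^2d\Omega^2$. The scalar field $\Phi$ has charge $q$ and mass $\mu$, and the Lagrangian is $(\mathcal R-F^2-2|D\Phi|^2-2\mu^2|\Phi|^2)/16\pi$. In Lorenz gauge the electromagnetic potential is described by one real function $\psi$:
$$D_u=\partial_u-iq\psi_u,\qquad D_v=\partial_v+iq\psi_v .$$
Subscripts $u,v$ on functions denote derivatives. Let $Q$ be the enclosed charge and put $f=1-Q^2/r^2-\mu^2r^2|\Phi|^2$. The evolution equations (cf. [5,9]) are
$$(rr_v)_u=-\tfrac14e^\sigma f,\tag{1a}$$
$$\psi_{uv}=\frac{e^\sigma Q}{4r^2},\tag{1b}$$
$$D_u(rD_v\Phi)=-r_vD_u\Phi+\tfrac14e^\sigma\Big(\frac{iqQ}{r}-\mu^2r\Big)\Phi,\tag{1c}$$
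$$(\sigma+\ln r)_{uv}=-2\,\mathrm{Re}\big(\overline{D_u\Phi}\,D_v\Phi\big)+\frac{e^\sigma}{4r^2}\Big(1-\frac{3Q^2}{r^2}+\mu^2r^2|\Phi|^2\Big),\tag{1d}$$
$$Q_{uv}=q\,\mathrm{Im}\big(rr_v\bar\Phi D_u\Phi-rr_u\bar\Phi D_v\Phi+r^2\overline{D_v\Phi}\,D_u\Phi\big)-\tfrac14q^2e^\sigma Q|\Phi|^2.\tag{1e}$$
They preserve the constraints
$$(e^{-\sigma}r_u)_u=-re^{-\sigma}|D_u\Phi|^2,\qquad (e^{-\sigma}r_v)_v=-re^{-\sigma}|D_v\Phi|^2,\tag{2}$$
$$Q_u=qr^2\,\mathrm{Im}(\bar\Phi D_u\Phi),\qquad Q_v=-qr^2\,\mathrm{Im}(\bar\Phi D_v\Phi).\tag{3}$$
Equation (1e) is the derivative of (3). The system is symmetric under $u\leftrightarrow v$ combined with $(\psi,Q)\to(-\psi,-Q)$. A change $u\to u'(u)$ subtracts $\ln(du'/du)$ from $\sigma$ and leaves the other unknowns unchanged. The model of [1] has $q=\mu=0$ and real $\Phi$.

With $X=(r,\sigma,\mathrm{Re}\,\Phi,\mathrm{Im}\,\Phi,\psi,Q)$, the system (1) takes the form
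$$X_{uv}=G(X)[X_u,X_v]+e^\sigma H(X).\tag{4}$$
Here $G$ is bilinear and does not involve $\sigma_u$ or $\sigma_v$. The coefficients of $G$ and $H$ are polynomials in $r,1/r,\mathrm{Re}\,\Phi,\mathrm{Im}\,\Phi,Q,q,\mu$.

### 2.2 Characteristic initial conditions

We write $(U,v)$ for the *standard gauge*, in which $\sigma=\psi=0$ on the initial rays $\{v=0,\ 0\le U\le U_m\}$ and $\{U=0,\ 0\le v\le V\}$. We prescribe a $C^1$ function $\Phi$ on each ray, and the values of $r,r_U,r_v,Q$ at the vertex. The constraints then determine $r$ and $Q$ on the rays. In particular $r''=-|\Phi'|^2r$ there.

Fix a cutoff radius $b>0$. Let $B\ge2$ be an upper bound for

- $V$, $U_m$, $1/b$, $|q|$ and $\mu$;
- the vertex values of $r,|r_U|,|r_v|,|Q|,|\Phi|$;
- $|\Phi'|$ on both initial rays.

Our only standing hypothesis is
$$r\ge2b,\qquad r_U\le-1/B\qquad\text{on the outgoing initial ray.}\tag{5}$$
The second condition is a quantitative absence of antitrapped spheres. For the data of [1] it needs checking only at the vertex, by Eq. (14) below.

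Let $\mathcal D=\mathcal D(b)$ be the set of points $(U,v)$ such that the solution exists and has $r\ge b$ on all of $[0,U]\times[0,v]$. All estimates refer to $\mathcal D$.

**The letter $P$ stands for $B^c$, where $c$ is an absolute constant that may change between occurrences.** Since $r$ is concave on the initial rays, $r\le P$ there. Hence $X$ and its tangential derivatives are at most $P$ on these rays. By (1a), $|r_v|\le P$ on $v=0$ as well.

### 2.3 Monotonicity

By (2) and (5), $r_u<0$ everywhere, so $r\le P$. By (2), $r$ never increases again along an outgoing ray once $r_v\le0$. Thus $r$ has total variation at most $P$ along every null ray.

Define $\chi=-e^\sigma/(2r_u)$, which does not depend on the choice of $u$. The first equation of (2) gives
$$\chi=\chi_0(v)\,e^{-\ell},\qquad \ell=\int_0^u\frac{r|D_u\Phi|^2}{|r_u|}\,du',\qquad \chi_0\le \frac B2 .\tag{6}$$
A subscript $0$ denotes a value on the outgoing initial ray. We set $\delta v_e=\int_0^V\chi_0\,dv$, which in RN is the elapsed Eddington time.

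Along an ingoing ray $e^\sigma du=2\chi|dr|$. Therefore
$$\int e^\sigma du\le P,\qquad \iint_{\mathcal D}e^\sigma du\,dv\le P.\tag{7}$$

## 3 The resolution problem in a nonlinear spacetime

A direct Gronwall estimate for (4) gives bounds exponential in $V$. We avoid it by first bounding the integrals of the derivatives along rays. The pointwise equations can then be integrated one after another. Below, $x$ is the null coordinate along a ray and $y$ is the transverse one.

### 3.1 Flux bounds

**Lemma 1.** *In $\mathcal D$ we have $|\Phi|,|Q|\le P$. Along every null ray,*
$$\int\big(|r_x|+|\Phi_x|+|\psi_x|+|Q_x|\big)\,dx\le P .$$

*Proof.* First consider an ingoing ray. By (6), $|D_u\Phi|=(\ell_u|r_u|/r)^{1/2}$. The Cauchy–Schwarz inequality gives $\int_0^u|D_u\Phi|\,du'\le P\ell^{1/2}$. Since $\ell$ is nondecreasing, this and (3) imply
$$|\Phi|\le P(1+\ell)^{1/2},\qquad |Q|\le P(1+\ell).$$
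Now $e^\sigma=2\chi_0e^{-\ell}|r_u|$, and the factor $e^{-\ell}$ absorbs every power of $1+\ell$. Using also $\int e^{-\ell}\ell_u\,du\le1$ and Cauchy–Schwarz, we get
$$\int e^\sigma(1+|Q|)|\Phi|\,du\le P,\qquad \int\chi|D_u\Phi|\,du\le P.\tag{8}$$

Next put $w=2rr_v/\chi=-4(rr_u)(e^{-\sigma}r_v)$. Equations (1a) and (2) give
$$w_v=fr_v-2r^2|D_v\Phi|^2/\chi .\tag{9}$$
If $r_v>0$ at some point, then $r_v>0$ at all earlier points of that outgoing ray. There $w_v\le r_v$, because $f\le1$. Since $|w|\le P$ on $v=0$, it follows that $w\le P$ at the point. Hence
$$(r_v)_+:=\max(r_v,0)\le P\chi .\tag{10}$$

Finally, (1c) implies
$$\partial_u\big(r^2|D_v\Phi|\big)\le rr_u|D_v\Phi|+r|r_v||D_u\Phi|+\tfrac14e^\sigma(|qQ|+\mu^2r^2)|\Phi| .$$
Add the same inequality with $u$ and $v$ exchanged. The terms containing $r_u$ cancel because $r_u<0$, and we obtain
$$\partial_u\big(r^2|D_v\Phi|\big)+\partial_v\big(r^2|D_u\Phi|\big)\le2r(r_v)_+|D_u\Phi|+\tfrac12e^\sigma(|qQ|+\mu^2r^2)|\Phi| .\tag{11}$$
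By (8) and (10), the right side has integral at most $P$ along each ingoing ray. Integrating (11) over the past rectangle of any point therefore gives $\int|D_x\Phi|\,dx\le P$ on both of its future edges.

This bounds $\Phi$, and then $Q$ and $\int|Q_x|\,dx$ by (3). Equations (1b) and (7) give $\int|\psi_x|\,dx\le P$. The bound on $\int|\Phi_x|\,dx$ follows. ∎

The first term on the right of (11) vanishes in the trapped region, where mass inflation occurs. This is why mass inflation does not spoil the estimate.

### 3.2 First derivatives

Along a ray, the transverse derivative $Y=X_y$ satisfies the linear equation
$$Y_x=G(X)[X_x,Y]+e^\sigma H(X),\tag{12}$$
with the arguments of $G$ placed in the appropriate slots.

**Lemma 2.** *The propagator of the homogeneous part of (12), between any two points of a ray in $\mathcal D$, has norm at most $P$.*

*Proof.* Replace $Y$ by the variables
$$rr_y,\quad \psi_y,\quad rD_y\Phi,\quad \sigma_y+r_y/r,\quad Q_y .$$
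By Lemma 1, this linear change and its inverse have norm at most $P$. In these variables the homogeneous equation is (1a)–(1e), or its mirror image, with the $e^\sigma$ terms deleted.

The first two variables are constant. The third is driven by the first, and the connection term in $D_x$ only rotates its phase. The last two are driven by the first and third. All driving coefficients have integral at most $P$ by Lemma 1. Successive integration proves the claim. ∎

**Theorem 1.** *Let $(U,v)\in\mathcal D$, and let*
$$a\ge\max_{0\le v'\le v}e^{\sigma(U,v')}.\tag{13}$$
*Then $|X_v|\le P$ and $|X_U|\le Pa$ at $(U,v)$.*

*Proof.* Apply Duhamel's formula and Lemma 2 to (12). For $X_v$, integrate along the ingoing ray and use (7). For $X_U$, integrate along the outgoing ray, where $\int e^\sigma dv\le Va$. The initial value is at most $P\le Pa$, since $\sigma(U,0)=0$ forces $a\ge1$. ∎

In the maximal-$\sigma$ gauge $du=a\,dU$, with $a$ the maximum of $e^\sigma$ over the ray. Theorem 1 thus shows that the first derivatives of $r$, $\Phi$ and $Q$ in that gauge are polynomially bounded.

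Integrating $\sigma_v$ gives $|\sigma|\le P$ in the standard gauge. So $X$ is bounded in $C^1$ on $\mathcal D$, and local existence for the semilinear system (4) continues the solution as long as $r\ge b$ (cf. [9]).

## 4 The shortest radius-resolving gauge

In this section $q=\mu=0$, so $Q$ is constant. The mass function $m$ is defined by $w=r-2m+Q^2/r$. We assume that there is a constant $M>|Q|$, with $M\ge b$, such that

- $m\ge M$ on the ingoing initial ray, and this ray reaches $r=b$;
- $r>M$ on the outgoing initial ray.

For the data of [1], $M$ is the initial BH mass.

Equation (9) gives $m_v\ge0$, so $m\ge M$ throughout $\mathcal D$. Equation (1a) gives the exact growth rates
$$(\ln|r_u|)_v=\frac{\chi(mr-Q^2)}{r^3},\qquad (\ln|rr_u|)_v=\frac{\chi}{2r}\Big(1-\frac{Q^2}{r^2}\Big).\tag{14}$$
The first contains $m$, so the location of its zero is affected by mass inflation. The second changes sign exactly at $r=|Q|$, whatever the scalar field does.

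We therefore measure resolution by the function $R(r)$ defined by
$$R(0)=0,\qquad R'(r)=\min(r/M,\,1).$$
It measures radius at large $r$ and area at small $r$. We call a gauge *radius-resolving* if $|R_u|\le1$ throughout $\mathcal D$. In such a gauge, rays a distance $\Delta u$ apart differ in $R$ by at most $\Delta u$. The number of rays is the length of the $u$-range divided by $\Delta u$.

Put $r_\Gamma=\max(|Q|,b)$ and $m_\Gamma=\frac12(r_\Gamma+Q^2/r_\Gamma)$. Thus $m_\Gamma\ge|Q|$, with equality if $b\le|Q|$. Let $\Gamma$ be the curve in $\mathcal D$ made of three parts:

- (I) $v=V$ and $r\ge r_\Gamma$;
- (II) $r=r_\Gamma$;
- (III) $v=0$ and $r\le r_\Gamma$.

Our gauge condition is
$$|R_u|=1\quad\text{on }\Gamma .\tag{15}$$

**Theorem 2.** *Condition (15) defines a radius-resolving gauge, and no radius-resolving gauge has a shorter $u$-range. Its length is*
$$L=R(r_0(V))-R(b)+\frac1M\int_0^V\Big[\chi_0(m_0-m_\Gamma)-\frac12\int_{r_\Gamma}^{r_0}(\chi_0-\chi)f\,dr\Big]dv,\tag{16}$$
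*where the inner integral is taken along the ingoing ray and is nonnegative. In particular,*
$$L\le r(0,0)+\Big(\frac12+\frac{m_0(V)-|Q|}{M}\Big)\delta v_e .\tag{17}$$
*In RN with $b\le|Q|$, the coefficient of $\delta v_e$ is asymptotically attained.*

*Proof.* For $|Q|\le r\le M$ we have $r+Q^2/r<2M\le2m$. Hence $w<0$ and $r_v<0$ in this range, and outgoing rays cross $r=r_\Gamma$ only downward.

The outgoing ray that starts at $r=r_\Gamma$ stays below that radius. So every ingoing ray reaches $r=r_\Gamma$ no later than it. Since $r_u,r_v<0$ there, part II is a spacelike curve joining $v=0$ to $v=V$. Each outgoing ray therefore meets $\Gamma$ exactly once.

By (14), $|R_u|$ increases with $v$ where $r\ge M$ and where $|Q|<r\le M$. It decreases where $r<|Q|$. Its maximum on each outgoing ray is therefore attained on $\Gamma$.

Call this maximum $A(U)$ when computed in the standard gauge. A gauge is radius-resolving exactly when $du/dU\ge A$, and (15) is the case of equality. This proves the first two claims.

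Parts I and III contribute $R(r_0(V))-R(r_\Gamma)$ and $R(r_\Gamma)-R(b)$ to $L$. On part II we have $|r_u|\,|du|=|r_v|\,|dv|$, so it contributes $M^{-1}\int_0^V|rr_v|\,dv$.

To evaluate this, write (1a) as $(rr_v)_u=\frac12\chi fr_u$ and integrate from the outgoing initial ray. On part II this gives
$$-rr_v=\frac12\int_{r_\Gamma}^{r_0}\chi f\,dr-\frac{\chi_0}{2}\Big(r_0-2m_0+\frac{Q^2}{r_0}\Big).$$
Since $f=\frac{d}{dr}(r+Q^2/r)$, the right side equals the square bracket in (16). The inner integral in (16) is nonnegative because $\chi\le\chi_0$ and $f\ge0$ for $r\ge r_\Gamma$.

On the outgoing initial ray $r_v=\chi_0w/(2r)\le\chi_0/2$, and $m_0$ is nondecreasing. Together with $R(r)\le r$, this gives (17). In RN we have $\chi=\chi_0$, $m=M$ and $r_0(V)/\delta v_e\to\frac12$, which proves the last claim. ∎

Parts I–III are the nonlinear counterparts of the three domains found for RN in [1]. No search for a maximum is needed, because its position is known from $r$ alone. Under a change of $u$, $\ln|R_u|$ shifts exactly as $\sigma$ does. Condition (15) can thus be inserted into the extrapolation procedure of [1] in place of $\sigma_{max}=0$.

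We also have $e^\sigma=2\chi|r_u|\le2\chi_0(M/b)|R_u|$. Hence the bounds of Theorem 1 hold with $A$ in place of $a$. The same inequality shows that the maximal-$\sigma$ gauge has length at most $2(M/b)L\max\chi_0$.

## 5 Higher derivatives and truncation error

We return to general $q$ and $\mu$, under hypothesis (5) alone.

From now on $\Phi$ is $C^1$ and *piecewise polynomial* on each initial ray, like the pulses of [1]. We enlarge $B$ so that each ray has at most $B$ pieces, each of length at least $1/B$ and degree at most $B$. All coefficients, breakpoints, vertex values and parameters are taken to be rational, with at most $B$ bits.

Markov's inequality gives $|p'|\le2B^3\max|p|$ for a polynomial $p$ of degree at most $B$ on such a piece. Applying it repeatedly, we see that each piece of $\Phi'$ is bounded by $P$ within complex distance $1/(2B^3)$. The real and imaginary parts of $\Phi$ are complexified separately. The ordinary differential equations for $r$ and $Q$ then bound all the data and their tangential derivatives by $P$ in that neighborhood.

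**Theorem 3.** *Let $(U,v)\in\mathcal D$ and let $a$ satisfy (13). Then $X$ extends holomorphically from this point to a disc of radius $1/P$ in $v$, and to a disc of radius $1/(Pa)$ in $U$. For all $n\ge1$,*
$$|\partial_v^nX|\le n!\,P^n,\qquad |\partial_U^nX|\le n!\,(Pa)^n,\tag{18}$$
*with $P$ independent of $n$. At breakpoints the statements are one-sided.*

*Proof.* For the first estimate, let $x$ run along the ingoing ray through the point, and let $y$ be the increment of $v$. For the second, let $x$ run along the outgoing ray, let $y$ be $a$ times the increment of $U$, and replace $\sigma$ by $\sigma-\ln a$. In both cases Lemma 1, together with (7) or (13), gives
$$\int\omega\,dx\le P,\qquad \omega(x):=\big(e^\sigma+|r_x|+|\Phi_x|+|\psi_x|+|Q_x|\big)_{y=0}.$$
On the initial ray $x=0$, the data are holomorphic for $|y|\le1/P$, with $|X_y|\le P$.

We regard $Y=X_y$ as a function of $x$ with values in the Banach space of bounded holomorphic functions on $|y|<\eta$. Given $Y$, put $X=X(x,0)+\int_0^yY\,dy'$. Let $T$ solve the linear equation
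$$T_y=G(X)[T,Y]+e^\sigma H(X),\qquad T|_{y=0}=X_x(x,0).$$
Then
$$Y_x=G(X)[T,Y]+e^\sigma H(X)\tag{19}$$
is an ordinary differential equation in this Banach space. Along a solution, $T$ and $X_x$ have the same $y$-derivative and agree at $y=0$, so they are equal. Thus $X$ solves (4), and by uniqueness it extends the real solution.

Consider the ball $\|Y\|\le K$, where $K\ge1$ and $\eta K\le1/P$. The right side of (19) is bounded and Lipschitz on this ball, and $|X-X(x,0)|\le\eta K$. By Gronwall's inequality in $y$, the components of $T$ other than $\sigma_x$ differ from their values at $y=0$ by at most $P\eta K\omega$. Only these components enter $G$. Hence
$$Y_x=G(X(x,0))[X_x(x,0),Y]+E,\qquad \|E\|\le P\omega\,(1+\eta K^2).$$
Lemma 2 now gives $\|Y\|\le P_1(1+\eta K^2)$, where $P_1$ is a fixed power of $B$, independent of $K$ and $\eta$.

Choose $K=3P_1$ and $\eta=1/(PK^2)$. Then $\|Y\|\le2P_1<K$, so the solution never leaves the ball and exists along the whole segment. Cauchy's estimates give (18). ∎

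Mixed derivatives follow by differentiating (4). In the rescaled coordinate $aU$, all derivatives of a given order are therefore polynomially bounded between breakpoints. These derivatives are the coefficients of the local truncation error of a fixed-order scheme, including the four-point scheme of [1].

## 6 The numerical algorithm

A small local error does not yet imply a small global error, since errors may be amplified from cell to cell. We show that only polynomially many cells are needed and that each amplifies errors by a bounded factor. A method whose error decreases exponentially with its order then suffices.

**Theorem 4.** *There is an algorithm with the following property. Given $B$, an integer $N\ge1$, and piecewise polynomial data satisfying (5), it returns a grid of rectangles covering $\mathcal D(2b)$. On each rectangle it returns polynomials that approximate $X$, $X_U$ and $X_v$ uniformly to within $2^{-N}$. The number of bit operations is bounded by a fixed polynomial in $B$ and $N$.*

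The rest of this section is the proof. Tildes denote computed values.

### 6.1 The adaptive grid

Let $\delta=1/P$ be a small parameter, fixed below. Divide each piece of the outgoing initial ray into equal intervals of length between $\delta/2$ and $\delta$. This gives nodes $v_0,\dots,v_J$, with $J\le P$ and spacings $k_j=v_{j+1}-v_j$.

Start from $U_0=0$ and $J_{-1}=J$. Row $i$ is computed in three steps.

1. Let $J_i$ be the largest integer $\le J_{i-1}$ such that $\tilde r(U_i,v_j)\ge3b/2$ for all $j<J_i$. Stop if $J_i=0$ or $U_i=U_m$.
2. Put $a_i=\max_{j<J_i}\exp\tilde\sigma(U_i,v_j)$. Choose a power of two $h_i$ with $\delta/4\le a_ih_i\le\delta$. If necessary, shorten $h_i$ so that $U_{i+1}=U_i+h_i$ does not pass the end of the current piece of the ingoing data.
3. Solve the cells $[U_i,U_{i+1}]\times[v_j,v_{j+1}]$ for $j<J_i$, in increasing order of $j$.

Step 2 is a stepwise form of the maximal-$\sigma$ gauge, related to the step rule of [6]. Step 1 lets the run continue after the ray $v=V$ has come close to the singularity. Throughout, $\sigma$ refers to the standard gauge.

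### 6.2 The grid cell

In one cell write $U=U_i+hx$ and $v=v_j+ky$, where $h=h_i$, $k=k_j$ and $0\le x,y\le1$. The input consists of the corner value $X_c$ and the edge derivatives $\alpha(x)=X_x(x,0)$ and $\beta(y)=X_y(0,y)$. With $Z=X_{xy}$,
$$X=X_c+\int_0^x\alpha+\int_0^y\beta+\int_0^x\!\!\int_0^yZ,$$
and (4) becomes the fixed-point equation
$$Z=G(X)\Big[\alpha+\int_0^yZ\,dy',\ \beta+\int_0^xZ\,dx'\Big]+hk\,e^\sigma H(X).\tag{20}$$
For power series we use the norms $\|\sum c_{ls}x^ly^s\|_\tau=\sum|c_{ls}|\tau^{l+s}$, with $\tau=1$ or $2$. For vectors we take the largest component.

**Lemma 3.** *There is an $\varepsilon=1/P$, with $\varepsilon\le\min(b,1)/100$, such that the following holds for $\tau=1,2$. Let $X_*$ be a value of $X$ in $\mathcal D$ with $hk\,e^{\sigma_*}\le\varepsilon^2$. On the set*
$$|X_c-X_*|\le\varepsilon,\qquad \|\alpha\|_\tau,\|\beta\|_\tau\le2\varepsilon,\qquad \|Z\|_\tau\le\varepsilon,$$
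*we have $\|X-X_*\|_\tau\le13\varepsilon$. On this set the right side of (20) has norm at most $\varepsilon/2$, and its Lipschitz constant is at most $1/2$ in each of $Z,X_c,\alpha,\beta$.*

*Proof.* The norms are submultiplicative, and each integration has norm at most $2$. This gives the first claim. The geometric and exponential series then bound $1/r$ by $2/b$ and $hk\,e^\sigma$ by $2\varepsilon^2$.

Both arguments of $G$ have norm at most $4\varepsilon$, and $|\Phi_*|,|Q_*|\le P$ by Lemma 1. So the right side of (20) is at most $P\varepsilon^2$, and its derivatives are at most $P\varepsilon$. Here $P$ does not depend on $\varepsilon$, and we choose $\varepsilon$ accordingly. ∎

The cell solver has an order $n\ge P$, fixed below. It iterates (20) $n$ times from $Z=0$ and discards monomials of degree above $n$ in either variable. It uses $n$ terms of the series for $1/r$ and $e^\sigma$, expanded about the corner values, and it rounds to $O(n)$ binary places. The series remainders and rounding then contribute at most $2^{-n}$ per iteration. The cost is polynomial in $n$.

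The solver passes $\alpha+\int_0^1Z\,dy$ to the next cell of the row. It passes $\beta+\int_0^1Z\,dx$ and $X(1,0)$ to the cell with the same $j$ in the next row. Each series stays on its own interval, so no re-expansion is needed.

On the initial rays, $r$ solves a linear equation with piecewise polynomial coefficients. Its Picard series on each piece converges like $P^s/s!$, and $Q$ is obtained by a quadrature. The initial edge data can therefore be computed to accuracy $2^{-n}$ in polynomial time.

### 6.3 Error and cost

Let $e_{ij}$ be the sum of the errors in $X_c,\alpha,\beta,Z$ for cell $(i,j)$, measured with $\tau=1$. We proceed by induction over the cells. The hypothesis is that all earlier cells lie in $\mathcal D$, and that their errors are a sufficiently small constant multiple of $\varepsilon$.

**The exact solution on the next cell.** Its past corner lies in $\mathcal D$. Since $|\sigma_v|\le P$, condition (13) holds there with $a=4a_i$, provided $\delta$ is small enough. As $h_ia_i\le\delta$ and $k_j\le\delta$, Theorem 3 allows us to fix $\delta=1/P$ so that the exact inputs satisfy
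$$\|\alpha\|_2,\ \|\beta\|_2\le\varepsilon,\qquad hk\,e^{\sigma_c}\le\varepsilon^2 .$$
Lemma 3 then constructs the exact solution on the cell, with $\|Z\|_2\le\varepsilon$.

By step 1, $r\ge3b/2-14\varepsilon>b$ on the cell. Since $J_i\le J_{i-1}$, the union of the computed cells contains its own past. Hence the new cell lies in $\mathcal D$.

**Error propagation.** Discarding high monomials does not increase the norm. Moreover, the retained coefficients of a product or an integral depend only on retained coefficients. The truncated map therefore obeys Lemma 3, and for exact inputs its fixed point is the truncation of the exact $Z$.

The discarded tails of $Z,\alpha,\beta$ have $\tau=1$ norm at most $2^{-n}\varepsilon$, because their $\tau=2$ norms are at most $\varepsilon$. The contraction property now gives
$$e_{ij}\le C\,(e_{i-1,j}+e_{i,j-1}+2^{-n}),$$
where $C\ge1$ is an absolute constant. The initial errors $e_{-1,j}$ and $e_{i,-1}$ are at most $2^{-n}$, so
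$$e_{ij}\le(3C)^{i+j+1}2^{-n}.\tag{21}$$

**The number of rows.** At most $B$ rows are shortened. In any other row, take the cell whose corner attains $a_i$. On that cell $e^\sigma\ge a_i/2$, so it contributes at least
$$\frac{\delta}{4a_i}\cdot\frac\delta2\cdot\frac{a_i}2=\frac{\delta^2}{16}$$
to $\iint_{\mathcal D}e^\sigma dU\,dv$. This integral is at most $P$ by (7). The number of rows is therefore at most $I$, a fixed power of $B$ that does not depend on $n$.

Now choose
$$n=\lceil(I+J+1)\log_2(3C)\rceil+N+P .$$
By (21), every error is at most $2^{-N-P}$. This closes the induction.

**Coverage.** Every node in the past of a point of $\mathcal D(2b)$ has $r\ge2b$ and passes the test in step 1. The grid therefore reaches that point.

**Cost.** Since $|\sigma|\le P$, each unshortened step is at least $2^{-P}$. The $U_i$ are thus rationals with at most $P$ bits, and the shortened steps are also at least $2^{-P}$. Converting $X_x,X_y$ to $X_U,X_v$ loses at most $P$ bits, which our choice of $n$ allows for.

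There are at most $IJ\le P$ cells, each with cost polynomial in $n\le N+P$. This proves Theorem 4. ∎

Since $e^{-\sigma}\le2^P$, a further $P$ bits also give the mass function with absolute error $2^{-N}$, even where it is exponentially large.

## 7 Discussion

Theorems 1 and 3 show that one rescaling of $u$ per outgoing ray removes every exponentially short scale from the nonlinear solution on $\mathcal D$. They replace the RN argument of [1] by a proof for arbitrary amplitudes, for all derivatives, and for charged and massive fields. For the model of [1], Theorem 2 gives an explicit gauge of minimal length. Theorem 4 supplies a global error bound at polynomial cost. Because the dependence on $1/b$ is polynomial, it covers the approach to the spacelike singularity as well as the two horizons.

These results have limits. The exponents hidden in $P$ are large, and we have not optimized them. The algorithm raises its order and working precision with $V$, and we have not proved a polynomial global error bound for a fixed-order code in fixed precision. Some growth of precision is unavoidable for output in the standard gauge. In RN, $|r_U|$ grows like $e^{\kappa_+v_e}$ on the horizon, so a number of bits proportional to $v_e$ is needed just to label a ray there.

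Theorem 2 uses the constancy of $Q$, and we have not found its analogue for a charged field. Neither the gauge (15) nor the algorithm of Sec. 6 has been implemented.
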